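# A short proof of the Horowitz–Shelah theorem on Lebesgue measurability over Zermelo set theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horowitz and Shelah determined the consistency strength of Lebesgue measurability over Zermelo set theory, with and without countable choice. We give a short proof of their full theorem. The main step uses only counting and compactness, and applies measurability to just two explicit sets. A single reflection lemma handles all the constructible models.

## 1. Introduction

Z is ZF without Replacement, and ZC is Z + AC. "Borel" always means "having a Borel code", and pointclasses are boldface. We use the definitions of [HS].

A set is *1-null* if it lies in a Borel set of measure zero, and *2-null* if it lies in Borel sets of arbitrarily small measure. For $i=1,2$, a set $A$ is *$i$-measurable* if $A\triangle B$ is $i$-null for some Borel $B$. It is *3-measurable* if for every $\varepsilon>0$ there are Borel sets $B_1,B_2$ with $A\triangle B_1\subseteq B_2$ and $\mu(B_2)<\varepsilon$. These notions weaken as $i$ increases.

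Write $\mathrm{LM}_i$ for "every set of reals is $i$-measurable", and $\mathrm{LM}_i(\Sigma^1_3)$ for its restriction to $\Sigma^1_3$ sets.

**Theorem 1** (Horowitz–Shelah [HS, Conclusion 24]). *For $i\in\{1,2,3\}$, the theories in each group are equiconsistent.*

- **(A)** ZC + "there is an uncountable limit cardinal"; ZC + "there is an uncountable strong limit cardinal"; Z + $\mathrm{LM}_i(\Sigma^1_3)$; Z + $\mathrm{LM}_i$.
- **(B)** ZC + "there is an uncountable regular limit cardinal"; ZC + "there is a strongly inaccessible cardinal"; Z + DC + $\mathrm{LM}_i(\Sigma^1_3)$; Z + DC + $\mathrm{LM}_i$; Z + $\mathrm{AC}_\omega$ + $\mathrm{LM}_i$.
- **(C)** ZF; ZF + $\mathrm{LM}_i(\Sigma^1_3)$; ZF + $\mathrm{LM}_i$.

"Cardinal" may mean an initial von Neumann ordinal or the size of a well-ordered set. The proof covers both readings.

**Previous proofs.** The corresponding result over ZF + DC is due to Solovay [So] and Shelah [Sh]. The only earlier proof of Theorem 1 that I know is that of [HS]. It adapts Shelah's argument, with its ccc forcing of "finite systems" and Keisler's completeness theorem. It obtains a choiceless Fubini theorem through $\Pi^1_1$-uniformization. It works first over an auxiliary theory $Z_*$ and then transfers the result to Z.

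The simplest known route to Shelah's theorem is Raisonnier's [R]; see also [Se, DK]. In its usual form it shows, in ZF + DC, that almost every real is random over each $L[a]$. It deduces that a certain filter is rapid. It then invokes the Mokobodzki–Talagrand theorem that rapid filters are nonmeasurable ([Ta], [B2, Theorem 2.7]).

**What is new.** The contribution is the proof. It keeps Raisonnier's idea that short lists of strings split at few places, and simplifies the rest in three ways.

1. A union bound (Lemma 3) puts a whole cube inside any closed set of positive measure. This treats a set and its complement at once. It replaces the theorem on rapid filters, and no zero–one law or density theorem is needed.
2. The Fubini step is applied to one closed set and directly yields the closed set needed next. The main step (Theorem 2) therefore needs no random reals, inner models, countable additivity or regularity of $\omega_1$. It is a proof in Z as it stands, from a hypothesis weaker than 3-measurability.
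3. One reflection lemma (Lemma 7) handles $L$, $L[a]$ and the final model. One construction gives the upper bounds in (A), (B) and (C).

The independent sets in Lemma 4 come from [R, B1, RS]. Predictors are due to Blass [Bl], and the ideal in Section 3 is a reformulation of the dual of Raisonnier's filter. Section 4 uses Gödel's condensation argument and the classical interpretation of sets by graphs; see Mathias [M]. The model in Section 5 is that of Levy and Solovay, studied for singular cardinals by Truss [Tr]. We assume only textbook set theory, including basic forcing and random reals [J].

## 2. Measure without choice

We work in Z. Reals are elements of $2^\omega$, identified with subsets of $\omega$. Pairs of reals are coded by interleaving. A $\Sigma^1_n$ definition consists of $n$ alternating blocks of real quantifiers, beginning with $\exists$, followed by an arithmetical formula with real parameters.

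Working in $2^\omega$ loses nothing. Binary expansion identifies it with $[0,1]$, measure included, outside an explicitly enumerated set. A piecewise linear bijection $(0,1)\to\mathbb R$ preserves Borel sets and null Borel sets. So $\mathrm{LM}_3(\Sigma^1_3)$ passes from $\mathbb R$ to $2^\omega$, and $\mathrm{LM}_1$ passes back.

Clopen sets are measured by counting. For closed $K$, let $K^{[k]}$ be the clopen set of reals that agree below $k$ with a member of $K$, and put $\mu(K)=\lim_k\mu(K^{[k]})$. Compactness of $2^\omega$ needs no choice. It shows that, on closed sets, $\mu$ is continuous along decreasing sequences and hence satisfies $\mu(K\cup K')+\mu(K\cap K')=\mu(K)+\mu(K')$.

Call a set **positive** if it is closed and has positive measure.

A code for a Borel set $B$ yields closed sets $K_n\subseteq B$ and $K'_n\subseteq 2^\omega\setminus B$ with $\mu(K_n)+\mu(K'_n)\ge 1-2^{-n}$, by recursion on the code. For a complement, swap the two sequences. For a union $\bigcup_iB_i$, take
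$$K'_n=\bigcap_iK'_{i,n+i+2},\qquad K_n=\bigcup_{i<m}K_{i,n+i+2},$$
with the least $m$ that suffices. Then $\mu(B)=\lim_n\mu(K_n)$ is the supremum of the measures of the closed subsets of $B$. This is the usual measure, and its computation is absolute.

Every 3-measurable set $A$ has the following property:

> $(\dagger)$ Either $A$ or its complement contains a positive set.

Indeed, let $A\triangle B_1\subseteq B_2$ with $\mu(B_2)<1$, and take a positive $K$ disjoint from $B_2$. Let $K_n,K_n'$ be the sets associated with $B_1$. For large $n$, one of $K\cap K_n$ and $K\cap K'_n$ is positive.

## 3. The main step

**Theorem 2** (Z). *If every $\Sigma^1_3$ set satisfies $(\dagger)$, then every set of reals with a $\Sigma^1_2$ well-ordering is countable.*

For $S\subseteq\omega$, an *$S$-cube* is a set of the form $\{z':z'\setminus S=z\setminus S\}$. As usual $m=\{0,\dots,m-1\}$. "Almost all" means "all but finitely many".

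**Lemma 3.** *For every positive $K$ there is a strictly increasing $f:\omega\to\omega$ such that $K$ contains an $S$-cube whenever*
$$S\cap f(0)=\emptyset\quad\text{and}\quad |S\cap f(n)|\le4^n\text{ for all }n.\tag{1}$$

*Proof.* Choose $f$ so that the sets $K_n=K^{[f(n)]}$ satisfy
$$2^{4^{n+1}}\bigl(\mu(K_n)-\mu(K)\bigr)\le 2^{-n-2}\mu(K).$$
Given $S$, let $C_n$ be the union of the $S$-cubes contained in $K_n$. The sets $C_n$ are clopen and decreasing, and $C_0=K_0$.

A point of $C_n\setminus C_{n+1}$ can be moved into $K_n\setminus K_{n+1}$ by flipping some coordinates in $S\cap f(n+1)$. There are at most $2^{4^{n+1}}$ such flips, so $\mu(C_n\setminus C_{n+1})\le2^{-n-2}\mu(K)$. Thus $\mu(C_n)\ge\mu(K)/2$ for all $n$. By compactness some point lies in every $C_n$, and its $S$-cube lies in $K$. ∎

**Lemma 4.** *Assume $(\dagger)$ for $\Sigma^1_3$ sets. Let $X\subseteq 2^\omega$ have a $\Sigma^1_2$ well-ordering $\preceq$ in which each element has countably many predecessors. For every strictly increasing $f$ there are sets $\Lambda_n\subseteq2^{f(n)}$ $(n\ge1)$ such that $|\Lambda_n|\le n2^n$ and each $x\in X$ has $x{\restriction}f(n)\in\Lambda_n$ for almost all $n$.*

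*Proof.* Give each string $s\in2^{f(n)}$, $n\ge1$, a block of $n$ coordinates, with all blocks disjoint. Let $U_s$ be the set of reals that vanish on the block of $s$. These clopen sets are independent, and $\mu(U_s)=2^{-n}$. Put
$$N_x=\{r: r\in U_{x\restriction f(n)}\text{ for infinitely many }n\}.$$

*Step 1: some positive set $E$ misses $N_x$ for every $x\in X$.*

For $x\in X$, the set $\bigcup_{y\preceq x}N_y$ contains no positive set. To see this, enumerate these $y$ as $y_0,y_1,\dots$. For every $m$ the union is covered by the sets $U_{y_i\restriction f(n)}$ with $i<n$ and $n\ge m$. By compactness, its closed subsets have measure at most $\sum_{n\ge m}n2^{-n}$, which tends to $0$.

Let $\rho(r)$ be the least $x\in X$ with $r\in N_x$, or a new largest element $\infty$ if there is none. The relation $\rho(r')\prec\rho(r)$ is $\Sigma^1_3$, since it says
$$\exists x\,\bigl[x\preceq x\ \wedge\ r'\in N_x\ \wedge\ \forall y\,(y\preceq x\to r\notin N_y)\bigr].$$
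Apply $(\dagger)$ to it, and swap the coordinates if necessary. We get a positive set $C$ of pairs $(r,r')$, all satisfying $\rho(r')\preceq\rho(r)$.

Write $\mu(C)=2\varepsilon$, and let $E=\{r:\mu(C_r)\ge\varepsilon\}$, where $C_r$ is the section at $r$. Then $E$ is the decreasing intersection of the clopen sets $\{r:\mu((C^{[k]})_r)\ge\varepsilon\}$. Each has measure at least $\varepsilon$, by counting, so $E$ is positive. If some $r\in E$ had $\rho(r)=x\in X$, the positive set $C_r$ would lie in $\bigcup_{y\preceq x}N_y$. Hence $\rho=\infty$ on $E$.

*Step 2: the lists.*

Enumerate the positive intersections of $E$ with clopen sets as $E_0,E_1,\dots$, and put
$$\Lambda_{j,n}=\{s\in2^{f(n)}:\mu(E_j\cap U_s)=0\}.$$
By independence, $0<\mu(E_j)\le\prod_{n=1}^m(1-2^{-n})^{|\Lambda_{j,n}|}$ for all $m$. Each $n$ with $|\Lambda_{j,n}|>2^n$ contributes a factor less than $1/2$. So for each $j$ we have $|\Lambda_{j,n}|\le2^n$ for almost all $n$.

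For each $x\in X$ there is $j$ such that $x{\restriction}f(n)\in\Lambda_{j,n}$ for almost all $n$. Otherwise we could intersect $E$ successively with sets $U_{x\restriction f(n)}$, for larger and larger $n$, keeping the intersection positive. Compactness would give a point of $E\cap N_x$.

Now let $\Lambda_n$ be the union of those $\Lambda_{j,n}$, $j<n$, that have at most $2^n$ elements. ∎

*Proof of Theorem 2.* Suppose $X$ is an uncountable set with a $\Sigma^1_2$ well-ordering. Passing to its shortest uncountable initial segment, we may assume that Lemma 4 applies.

Call $z\subseteq\omega$ *predictable* if there is $\pi:2^{<\omega}\to2$ such that every $x\in X$ satisfies $\pi(x{\restriction}k)=x(k)$ for almost all $k\in z$. Since $X$ is $\Sigma^1_2$, the family $I$ of predictable sets is $\Sigma^1_3$. It is closed under subsets. It is also closed under finite unions, since one can choose a predictor according to the length of the input.

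Moreover $\omega\notin I$. Otherwise each $x\in X$ would be determined by a fixed $\pi$ and a finite initial segment of $x$, so $X$ would be countable.

By $(\dagger)$, take a positive $K$ that is contained in $I$ or disjoint from $I$. Take $f$ from Lemma 3, and then the sets $\Lambda_n$ from Lemma 4. For $f(n-1)\le k<f(n)$, put $k$ in $S$ if two members of $\Lambda_n$ first differ at $k$. Among $m$ strings there are at most $m$ such places. So $|S\cap f(n)|\le\sum_{l\le n}l2^l\le4^n$, and (1) holds.

The set $\omega\setminus S$ is predictable. Given a string of length $k\in[f(n-1),f(n))$, guess the next bit of the first member of $\Lambda_n$ that extends it, if there is one. This guess is correct for $x$ whenever $x{\restriction}f(n)\in\Lambda_n$ and $k\notin S$.

By Lemma 3 there is $z$ such that both $z\setminus S$ and $z\cup S$ lie in $K$. The first is in $I$, so $K\subseteq I$ and the second is in $I$ too. Hence $\omega=(z\cup S)\cup(\omega\setminus S)\in I$, a contradiction. ∎

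Omitting the complexity calculations, the same proof shows in Z that if all sets satisfy $(\dagger)$, then every well-orderable set of reals is countable.

## 4. Constructibility without Replacement

Let $\mathrm Z^+$ be Z with two further axioms:

- every set is included in a transitive set;
- (Mostowski) every well-founded extensional relation on a set is isomorphic to membership on a transitive set.

**Lemma 5.** *Every model $V$ of* Z *yields a model $V^+$ of $\mathrm Z^+$ with the same natural numbers and reals. Each well-ordered set of $V$ becomes an ordinal with the same subsets and binary relations. If $V$ satisfies $\mathrm{AC}_\omega$, so does $V^+$.*

*Proof.* In $V$, a *graph* is a set $D$ with a well-founded extensional relation. Write $\hat d$ for the set of predecessors of $d$. By induction, all isomorphisms between downward closed parts of two given graphs are compatible, as are their inverses. So there is a largest one.

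The objects of $V^+$ are pairs $(D,d)$ with $d\in D$. Declare $(D,d)$ equal to $(D',d')$ if the largest isomorphism sends $d$ to $d'$, and an element of $(D',d')$ if it sends $d$ to a predecessor of $d'$. Maximality gives Extensionality, and well-foundedness gives Foundation.

Two graphs can be glued along their largest isomorphism. Also, $\mathcal P(D)$ is a graph when the predecessors of $v$ are the sets $\hat d$ with $d\in v$. The map $d\mapsto\hat d$ embeds $D$ in it as a downward closed part. Thus every subset of $D$ is the extension of an object. In particular, $D$ itself becomes a transitive set $D^*$. This gives Pairing, Union, transitive supersets and, by Separation in $V$, Separation.

Passing to $\mathcal P(\mathcal P(D))$ gives Power Set and represents ordered pairs. So the subsets and binary relations of $D$ correspond exactly to those of $D^*$. Infinity and the assertions about reals and well-orderings follow.

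A well-founded extensional relation in $V^+$ comes from a graph $D'$ in $V$. Its isomorphism with $(D')^*$ comes from a relation on a glued graph, so it exists in $V^+$. Finally, a sequence of nonempty sets in $V^+$ comes from a sequence of nonempty subsets of one graph, and a choice function transfers. ∎

For the rest of this section we work in $\mathrm Z^+$. Separation and transitive supersets give $\in$-induction for all formulas. The next lemma is our substitute for Replacement.

**Lemma 6.** *Let the class $H$ be the image of a set under a definable function. If $(H,\in)$ is extensional, it is definably isomorphic to a transitive set, by a map fixing every transitive subclass of $H$ pointwise. In particular, if $H$ is transitive then it is a set.*

*Proof.* Pull equality and membership back to the domain of the function, using Separation. Collapse the quotient by Mostowski's axiom. The assertion about fixed points follows by $\in$-induction. ∎

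Under AC, every cardinal $\kappa\ge\omega$ has a successor, by Hartogs' argument. The class $H(\kappa^+)$ is a set by Lemma 6, since its members are coded by pointed graphs on subsets of $\kappa$. As usual it satisfies $\mathrm{ZFC}^-$, that is, ZFC without Power Set, with Collection and the well-ordering principle. Every set belongs to some $H(\kappa^+)$.

Now drop AC, and let $T$ be a transitive set. Put $L_0(T)=T$, let $L_{\alpha+1}(T)$ consist of the subsets of $L_\alpha(T)$ definable over it with parameters, and take unions at limits.

Each member of a level is the value of a finite expression built from formulas, indices of earlier levels and elements of $T$. Record the syntax and the indices in $\sigma\in\mathrm{Ord}^{<\omega}$, and the elements of $T$ in $t\in T^{<\omega}$. Write $F_T(\sigma,t)$ for the value, taking $\emptyset$ if the expression is meaningless.

All levels exist, by induction. At a limit $\alpha$, the union of the earlier levels is transitive and is the image of $\alpha^{<\omega}\times T^{<\omega}$ under $F_T$. It is a set by Lemma 6, and the sequence of levels is then a set by Separation.

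The union $L(T)$ of the levels contains all ordinals. The levels and $F_T$ are absolute to transitive models of $\mathrm Z^+$ or $\mathrm{ZFC}^-$ containing $T$. We well-order the sequences $\sigma$ by maximum, then by length, then lexicographically.

**Lemma 7** (Reflection). *Let $\varphi$ be a formula, and let $b$ be a transitive set with $L_{\omega+1}(T)\subseteq b\subseteq L(T)$. There is a level $L_\beta(T)\supseteq b$ that is an image of $b^{<\omega}$ and agrees with $L(T)$ about $\varphi$ for parameters in $b$.*

*Proof.* Expand $L(T)$ by predicates for the function $\alpha\mapsto L_\alpha(T)$ and for satisfaction in set structures $(u,\in)$. A single true sentence $\chi$, with parameter $T$, says that:

- Extensionality, Pairing and Union hold, and there is no largest ordinal;
- the two predicates obey their recursive definitions, and every ordinal indexes a level;
- every set lies in a level.

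In a transitive model of $\chi$ that includes $L_{\omega+1}(T)$, both predicates are correct, by induction on formulas and then on ordinals. So such a set model is a level.

For each subformula $\exists v\,\psi(v,\bar u)$ of $\varphi$ or $\chi$, and each $t\in T^{<\omega}$, let $h_{\psi,t}(\bar u)=F_T(\sigma,t)$ for the least $\sigma$ that gives a witness in $L(T)$. Use $\emptyset$ if there is no such $\sigma$. If a witness exists, some $t$ supplies one.

Let $H$ be the closure of $b$ under these functions. By the Tarski–Vaught argument, $H$ agrees with $L(T)$ about $\varphi$ and $\chi$. Evaluation of finite terms makes $H$ a definable image of $b^{<\omega}$. Its collapse, given by Lemma 6, fixes $b$ pointwise and satisfies $\chi$. It is the required level. ∎

Write $L=L(\emptyset)$, and $L[a]=L(\omega\cup\{a\})$ for a real $a$.

**Corollary 8.**

1. *$L(T)$ satisfies $\mathrm Z^+$.*
2. *$L$ and $L[a]$ satisfy* AC, *and $L$ satisfies* GCH.
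3. *The reals of $L[a]$ have a $\Sigma^1_2$ well-ordering.*

*Proof.* (1) Only three axioms need an argument.

For Separation, apply Lemma 7 to a level containing the given set and the parameters. The desired subset is then definable over $L_\beta(T)$.

For Power Set, let $u\in L_\gamma(T)$ with $\gamma>\omega$. By Lemma 7, the transitive set $L_\gamma(T)\cup(\mathcal P(u)\cap L(T))$ is included in a level. Now apply Separation.

For Mostowski's axiom, let $D$ be a graph in the sense of $L(T)$. Inside $L(T)$, the collapses of downward closed parts of $D$ are compatible. Their union $c$ is a definable injection with transitive range. The range is a set by Lemma 6 and is included in a level by Lemma 7. So $c\in L(T)$ by Separation. Its domain is all of $D$, since otherwise $c$ could be extended to a minimal missing point.

(2) Here $T^{<\omega}$ has a canonical well-ordering. Order sets by their least codes $(\sigma,t)$, comparing $\sigma$ first. This gives AC.

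Now work in $L$, and let $x\subseteq\kappa$ with $\kappa$ an infinite cardinal. Lemma 7, applied to $L_{\omega+1}\cup\kappa\cup\{x\}$, gives $x\in L_\beta$ with $\beta<\kappa^+$. Since $L_{\kappa^+}$ is an image of $(\kappa^+)^{<\omega}$, we get $2^\kappa=\kappa^+$.

(3) Use the order $\preceq$ from (2). For reals $x,y$, the statement "$x,y\in L[a]$ and $x\preceq y$" holds if and only if it holds in some countable well-founded model of $\mathrm{ZFC}^-$ containing $a,x,y$. For the forward direction, apply Löwenheim–Skolem to a large $H(\kappa^+)$ inside $L[a]$. For the converse, collapse the model and use absoluteness, noting that with any code it contains all earlier codes. Since well-foundedness is $\Pi^1_1$, this characterization is $\Sigma^1_2$. ∎

**Proposition 9** ($\mathrm Z^+$). *If every $\Sigma^1_3$ set satisfies $(\dagger)$, then $\omega_1$ is an uncountable limit cardinal in $L$. Under $\mathrm{AC}_\omega$ it is also regular in $L$.*

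*Proof.* The ordinal $\omega_1$ exists by Hartogs' argument and Mostowski's axiom, and it is an uncountable cardinal in $L$. Suppose $\omega_1=(\kappa^+)^L$, and let $a$ code a well-ordering of $\omega$ of type $\kappa$. Every infinite $\alpha<\omega_1$ is then countable in $L[a]$, so it is coded by a real of $L[a]$. But $L[a]$ has only countably many reals, by Corollary 8(3) and Theorem 2. This is a contradiction.

Under $\mathrm{AC}_\omega$, the ordinal $\omega_1$ is regular, hence regular in $L$. ∎

## 5. The model

We force over countable models $M$ of $\mathrm Z^+$ + AC. If $M$ is ill-founded, $M[G]$ means the usual quotient of its names.

Replacement is not needed for this. The recursions defining names and atomic forcing can be carried out in any $H(\kappa^+)$ containing the data, with the same result. The usual clauses extend forcing to each formula, and Separation supplies the dense sets in the proof of the forcing theorem.

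The extension $M[G]$ is the union of the transitive sets $H(\kappa^+)^M[G]$, for large $\kappa$, and each satisfies $\mathrm{ZFC}^-$. This gives AC and all of $\mathrm Z^+$ except Separation and Power Set. For a poset $P$ and a name $\tau$, Separation is witnessed by the name
$$\{(\nu,p)\in\operatorname{dom}\tau\times P:p\Vdash\nu\in\tau\wedge\varphi(\nu)\}.$$
Power Set follows because every subset of $\tau^G$ has a name included in $\operatorname{dom}\tau\times P$. So $M[G]$ satisfies $\mathrm Z^+$ + AC.

We need two classical facts, and include proofs to show that this theory suffices.

**Lemma 10.**

1. *Suppose $g\subseteq Q$ is generic over $M$, and $h\in M[g]$ is generic over $M$ for some poset. Then $M[g]$ is a generic extension of $M[h]$ by a suborder of $Q$.*
2. *If $\kappa$ is infinite and $|Q|\le|\kappa|$, then $Q\times\mathrm{Col}(\omega,\kappa)$ has a dense subset isomorphic to the tree $\kappa^{<\omega}$.*

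*Proof.* (1) Let $\dot h$ name $h$, and work below a condition in $g$ forcing that $\dot h$ is generic. Let $Q'\in M[h]$ consist of those $p$ such that, for each $c\in h$, some extension of $p$ forces $c\in\dot h$. Then $g\subseteq Q'$.

Suppose $g$ misses a dense set $D=\dot D^h\subseteq Q'$. Take $p\in g$ forcing $\dot g\cap\dot D^{\dot h}=\emptyset$. Choose $p'\le p$ in $D$, then $c\in h$ forcing $p'\in\dot D$, then $p''\le p'$ forcing $c\in\dot h$. Now $p''$ forces $p'\in\dot g\cap\dot D^{\dot h}$, a contradiction.

(2) The product has size $|\kappa|$ and has antichains of that size below every condition. It has a name $\dot e$ for a map from $\omega$ onto its generic filter. Starting from the top condition, choose $p_s$ for $s\in\kappa^{<\omega}$ so that the conditions $p_{s^\frown\xi}$, $\xi<\kappa$, form a maximal antichain below $p_s$. Arrange that each of them decides $\dot e(|s|)$ and extends the value it decides.

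Given $q$, some extension of $q$ forces $\dot e(n)=q$ for some $n$. It is compatible with some $p_s$ with $|s|=n+1$, and then $p_s\le q$. ∎

**Proposition 11.** *Let $M$ be a countable model of $\mathrm Z^+$* + AC *with an uncountable strong limit cardinal $\lambda$. Then there is a model $W$ of* Z + $\mathrm{LM}_1$. *It satisfies* DC *if $\lambda$ is regular in $M$, and* ZF *if $M$ does.*

*Proof.* Let $G$ be generic for $P=\mathrm{Col}(\omega,{<}\lambda)$, the finite-support product of the posets $\mathrm{Col}(\omega,\alpha)$ for $0<\alpha<\lambda$. Put
$$M_\alpha=M[G{\restriction}\alpha],\qquad R=\bigcup_{\alpha<\lambda}\bigl(\mathcal P(\omega)\cap M_\alpha\bigr).$$
The set $R$ is transitive and has a canonical name $\dot R$. Let $W=L(R)$, computed in $M[G]$. By Corollary 8, $W$ satisfies $\mathrm Z^+$. If $M$ satisfies ZF, so do $M[G]$ and its inner model $L(R)$.

*Factoring.* Let $M'$ be $M_\alpha$, or a generic extension $M_\alpha[h]$ with $h\in M_\kappa$, where $\alpha\le\kappa<\lambda$ and $\kappa$ is infinite. We claim that for every formula $\psi$ and every $v\in M'$,
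$$M[G]\models\psi(R,v)\iff M'\models\ \Vdash_P\psi(\dot R,\check v).\tag{2}$$
Here $\dot R$ is the canonical name as defined in $M'$.

By Lemma 10(1), $M_{\kappa+1}$ is an extension of $M'$ by a poset $Q\times\mathrm{Col}(\omega,\kappa)$ with $|Q|\le|\kappa|$. By Lemma 10(2), this poset is forcing equivalent to $P{\restriction}(\kappa+1)$. Appending the remaining coordinates of $G$ gives a $P$-generic $G'$ over $M'$. It satisfies $M'[G']=M[G]$ and $M'[G'{\restriction}\beta]=M_\beta$ for $\kappa<\beta<\lambda$. So $G'$ also interprets $\dot R$ as $R$.

Permutations of $\omega$ induce automorphisms of $P$ that fix $\dot R$ and can make any two conditions compatible. So the top condition decides $\psi(\dot R,\check v)$, which proves (2).

*Measurability.* Let $A\in W$ be a set of reals. Write $A=F_R(\sigma,t)$, and take $\alpha<\lambda$ with $t\in M_\alpha$. Let $\theta(x)$ be the statement "$\Vdash_P\check x\in F_{\dot R}(\check\sigma,\check t)$".

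Recall that a real $x$ avoiding all null Borel sets coded in $M_\alpha$ is *random* over $M_\alpha$: the Borel sets containing it determine a generic filter on the measure algebra of $M_\alpha$ [So, §II.2]. This holds because maximal antichains are countable and have conull union.

In $M_\alpha$, let $B$ be a Borel set representing the Boolean value of $\theta$ at the random real. For every $x\in R$ that is random over $M_\alpha$, the forcing theorem and (2) give
$$x\in B\iff M_\alpha[x]\models\theta(x)\iff x\in A.$$

Every real of $W$ belongs to $R$. Indeed, if $y=F_R(\sigma',t')\subseteq\omega$ and $t'\in M_\beta$, then (2) defines $y$ in $M_\beta$.

Since $\lambda$ is a strong limit, $M$ has fewer than $\lambda$ nice $P{\restriction}\alpha$-names for reals. So the reals of $M_\alpha$ are countable in some $M_\beta$ with $\beta<\lambda$. The union of the null Borel sets coded in $M_\alpha$ is therefore a null Borel set with a code in $R$. In $W$ it covers $A\triangle B$, so $A$ is 1-measurable.

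*Dependent choice.* Suppose $\lambda$ is regular. By the $\Delta$-system lemma, $P$ is $\lambda$-cc, so $R$ contains all reals of $M[G]$.

Take a relation in $W$ on a nonempty set $u$, in which every point has a successor. For $v\in u$ and $t\in R^{<\omega}$, let $j(v,t)=F_R(\sigma,t)$ for the least $\sigma$, if any, that makes this a successor of $v$. The partial function $j$ belongs to $W$ by Separation.

Using choice in $M[G]$, find $v_n,t_n$ with $v_{n+1}=j(v_n,t_n)$ for all $n$. The sequence $(t_n)$ is coded by a real, so it lies in $W$. From it, $j$ and $v_0$, the model $W$ recovers $(v_n)$. ∎

## 6. Proof of Theorem 1

**(A)** We show that each listed theory is equiconsistent with
$$\mathsf T=\mathrm Z^++\mathrm{AC}+\mathrm{GCH}+\text{“there is an uncountable limit cardinal”}.$$

A model of $\mathsf T$ satisfies both cardinal theories. By Proposition 11, a countable one yields a model of Z + $\mathrm{LM}_1$, which implies all the measurability theories.

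Conversely, let $V$ satisfy one of the listed theories, and pass to $V^+$ by Lemma 5. If $V$ has an uncountable limit cardinal, then so does $V^+$, and it remains one in the $L$ of $V^+$. If $V$ satisfies a measurability theory, then its $\Sigma^1_3$ sets satisfy $(\dagger)$. This is a statement about reals, so it holds in $V^+$, and Proposition 9 applies. In both cases the $L$ of $V^+$ satisfies $\mathsf T$, by Corollary 8.

**(B)** Repeat the argument with the cardinal in $\mathsf T$ required to be regular. By GCH it is then strongly inaccessible. Proposition 11 now also gives DC, and hence $\mathrm{AC}_\omega$.

Conversely, a regular limit cardinal of $V$ remains one in $V^+$ and in its $L$. Each measurability theory in (B) implies $\mathrm{AC}_\omega$, which passes to $V^+$. So the second assertion of Proposition 9 applies.

**(C)** If ZF is consistent, apply Proposition 11 to a countable model of ZF + $V=L$, with $\lambda=\aleph_\omega$. This gives a model of ZF + $\mathrm{LM}_1$. The other implications are immediate. ∎
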